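# Kostant's $\mathbf Z$-form of the coordinate ring and the big cell

Claude

*Autonomous unpublished manuscript*

## Introduction

Chevalley [C] showed, with the help of a faithful representation, that a complex semisimple group has a model over $\mathbf Z$. Kostant [Ko] then proposed a definition which needs no such choice. Starting from a root datum, he takes the enveloping algebra $U$ of the associated Lie algebra, its divided power form $U_{\mathbf Z}$, and the ring $O$ of those matrix coefficients of $U$ which are integral on $U_{\mathbf Z}$. Write $O_A=A\otimes O$. The basic result is:

(I) *for every algebraically closed field $k$, the Hopf algebra $O_k$ is the coordinate ring of a connected reductive group over $k$, whose root datum is the one we started with.*

The semisimple case is announced in [Ko]. Lusztig [L2, 4.11, 5.2] proved (I) by means of canonical bases of quantum groups.

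We give a short proof of (I). It uses only textbook facts about Lie algebras in characteristic $0$ and about the roots of a reductive group. Let $R$ be the ring of polynomials over the group ring $\mathbf Z[X]$ of the weights, with one variable for each root. There are three steps.

1. Evaluating a matrix coefficient at the generic point of the big cell gives an element of $\mathbf Q\otimes R$, whose coefficients are exactly the numbers which test membership in $O$. Thus $O=O_{\mathbf Q}\cap R$. It follows that $O_k$ is a domain and that $R=O[d^{-1}]$ for one element $d$.
2. A single translation by that generic point carries finite generation from $O[d^{-1}]$ to $O$.
3. The reductive quotient of the resulting group has so many reflections in its Weyl group that its dimension leaves no room for a unipotent radical.

Step 1 replaces the use of two-sided cells in [L2, 3.7, 3.10]. Step 2 replaces the use of canonical bases of tensor products and of the $R$-matrix in [L2, 1.13–1.15, 3.3]. Step 3 replaces the rank one calculations and the study of Borel subgroups in [L2, 4.5–4.11].

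Another known route to (I) is to construct the Chevalley group scheme first ([C], [B1], [D]) and then to identify its coordinate ring with $O$ by means of distributions [J, II.1.12, II.1.20]. That route contains a proof of the existence theorem for reductive groups, which here is a consequence. We need no group over $\mathbf C$, no faithful representation, and neither Chevalley's structure constants nor his commutator formula. (There is also a hyperalgebraic construction by Takeuchi [T], which we have not been able to consult.)

Several ingredients are borrowed. The results of §1 are Kostant's; see also [St, §2], [Bou, VIII, §12]. Cutting out the big cell by a highest weight coefficient is an idea of Chevalley ([C], [B1, §4]), and studying an integral model through its big cell is familiar from [BT]. Our map $O\to R$ is essentially that of [L2, 3.14]. Translation arguments are standard for group schemes; see for instance Raynaud's proof in [PY, 3.1]. A comparison of dimensions with the reductive quotient occurs in [MV, §12]. The contribution of this note is the short deduction of (I) in 2.4–2.6 and 3.3.

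The sections are arranged as follows.

In §1 we prove what is needed about $U_{\mathbf Z}$, so that no integral basis theorem has to be quoted.

In §2 we carry out steps 1 and 2, over $\mathbf Z$.

In §3 we carry out step 3 and obtain (I) as Theorem 3.3.

§4 is not needed for (I). There we show that $\operatorname{Spec}O$ is smooth over $\mathbf Z$, that $O$ is a direct summand of $R$, and that $O$ agrees with the ring defined by the canonical basis. This yields Theorems 3.15 and 4.11 of [L2] in the form stated there. The results of [L2] for a quantum parameter $v\ne1$ are not considered.

## Contents

1. The ring $U_{\mathbf Z}$.
2. The Hopf algebra $O$.
3. The group $G_k$.
4. The scheme $\operatorname{Spec}O$ and the canonical basis.

## 1. The ring $U_{\mathbf Z}$

**1.1.** This section describes the image of $U_{\mathbf Z}$ in a representation. A reader who knows Kostant's basis theorem needs only the notation and Lemma 1.5.

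Let $Y,X$ be free abelian groups of rank $r$ in perfect duality $\langle\,,\rangle$. Let $h_i\in Y$, $\alpha_i\in X$ $(i\in I)$ be such that $(\langle h_i,\alpha_j\rangle)$ is a Cartan matrix of finite type. This is our root datum. Let $\Phi\subset X$ be the set of roots, $\Phi^+$ the set of positive roots, $n=|\Phi^+|$, and $W$ the Weyl group. A root $\alpha$ has a coroot $h_\alpha\in Y$ and a reflection $s_\alpha:\lambda\mapsto\lambda-\langle h_\alpha,\lambda\rangle\alpha$. We fix a total order on $\Phi^+$ and take all products over $\Phi^+$ in that order.

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the split reductive Lie algebra over $\mathbf Q$ generated by $\mathfrak h=\mathbf Q\otimes Y$ and by $E_i,F_i$ $(i\in I)$, subject to the Chevalley–Serre relations. Let $U$ be its enveloping algebra, with comultiplication $\Delta$ and counit $\epsilon$. By a *module* we mean a finite dimensional $U$-module $M$ which is the sum of its weight spaces $M_\lambda$, $\lambda\in X$. We denote by $1_\lambda$ the projection of $M$ onto $M_\lambda$.

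We shall use the Poincaré–Birkhoff–Witt theorem over $\mathbf Q$ and the following two facts [H, 21.2].

(a) *For dominant $\lambda\in X$ there is a module generated by a vector $\eta\ne0$ of weight $\lambda$ with $\mathfrak n^+\eta=0$.*

(b) *If $e\in\mathfrak g_\alpha$, $e'\in\mathfrak g_{-\alpha}$ and $[e,e']=h_\alpha$, then $\exp(e)\exp(-e')\exp(e)$ maps $M_\lambda$ onto $M_{s_\alpha\lambda}$, for any module $M$.*

**1.2.** Put $u^{(m)}=u^m/m!$. Let $U^+_{\mathbf Z}$, $U^-_{\mathbf Z}$, $P$ be the subrings of $U$ generated respectively by the $E_i^{(m)}$, the $F_i^{(m)}$, and the $\binom ym$ $(y\in Y)$. By Newton's interpolation formula, $P$ is the ring of all integer valued polynomial functions on $X$.

Kostant's ring $U_{\mathbf Z}$ is generated by these three subrings. Looking at generators, one sees that each of the four rings is stable under the antipode, is mapped into its tensor square by $\Delta$, and is mapped into $\mathbf Z$ by $\epsilon$. We claim that

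(a) $U_{\mathbf Z}=U^-_{\mathbf Z}PU^+_{\mathbf Z}$,

where the right side denotes the additive span of the products.

If $p\in P$ and $u\in U$ has weight $\nu$, then $pu=up'$ with $p'(\lambda)=p(\lambda+\nu)$, and $p'\in P$. So the right side of (a) is stable under left multiplication by $U^-_{\mathbf Z}$ and $P$. Stability under $E_i^{(a)}$ follows by induction on the length of a monomial in the $F_j^{(b)}$. Indeed $E_i$ commutes with $F_j$ for $j\ne i$, and by [H, 26.2]
$$E_i^{(a)}F_i^{(b)}=\sum_{0\le l\le\min(a,b)}F_i^{(b-l)}\binom{h_i-a-b+2l}{l}E_i^{(a-l)}.$$
Hence (a) holds.

Apply $\epsilon\otimes\epsilon\otimes1$ and $1\otimes\epsilon\otimes\epsilon$ on $U=U(\mathfrak n^-)\otimes U(\mathfrak h)\otimes U(\mathfrak n^+)$. From (a) we get

(b) $U_{\mathbf Z}\cap U(\mathfrak n^\pm)=U^\pm_{\mathbf Z}$.

In particular $U_{\mathbf Z}\cap\mathbf QE_i=\mathbf ZE_i$ and $U_{\mathbf Z}\cap\mathbf QF_i=\mathbf ZF_i$.

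**1.3.** For $e=E_i$ or $F_i$, the operator $\operatorname{ad}e$ on $U$ is locally nilpotent, and
$$(\operatorname{ad}e)^m(u)/m!=\sum_{a+b=m}(-1)^be^{(a)}ue^{(b)}.$$
So the automorphism $\exp(\operatorname{ad}E_i)\exp(-\operatorname{ad}F_i)\exp(\operatorname{ad}E_i)$ maps $U_{\mathbf Z}$ onto itself. It acts on $\mathfrak h$ and permutes the root spaces according to $s_{\alpha_i}$.

For each $\alpha\in\Phi^+$ choose a product of these automorphisms which takes some $\mathfrak g_{\alpha_j}$ to $\mathfrak g_\alpha$. Let $e_\alpha,e_{-\alpha}$ be the images of $E_j,F_j$. By 1.2(b),

(a) $[e_\alpha,e_{-\alpha}]=h_\alpha$, $\quad e_{\pm\alpha}^{(m)}\in U^\pm_{\mathbf Z}$, $\quad U_{\mathbf Z}\cap\mathbf Qe_{\pm\alpha}=\mathbf Ze_{\pm\alpha}$.

For $\mathbf c=(c_\alpha)\in\mathbf N^{\Phi^+}$ put $e^\pm_{\mathbf c}=\prod_{\alpha>0}e_{\pm\alpha}^{(c_\alpha)}$. We introduce indeterminates $t_\alpha$ $(\alpha\in\Phi)$ and put $t_\pm^{\mathbf c}=\prod_{\alpha>0}t_{\pm\alpha}^{c_\alpha}$.

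**Lemma 1.4** (Kostant). *The $e^\pm_{\mathbf c}$ form a $\mathbf Z$-basis of $U^\pm_{\mathbf Z}$.*

The two signs are treated alike; we take $+$. The $e^+_{\mathbf c}$ lie in $U^+_{\mathbf Z}$ and form a $\mathbf Q$-basis of $U(\mathfrak n^+)$. Regard a polynomial $\sum p_{\mathbf c}t_+^{\mathbf c}$ with integer coefficients as the linear form $e^+_{\mathbf c}\mapsto p_{\mathbf c}$. We must show that every such form is integral on $U^+_{\mathbf Z}$.

Since $\Delta e^+_{\mathbf c}=\sum_{\mathbf a+\mathbf b=\mathbf c}e^+_{\mathbf a}\otimes e^+_{\mathbf b}$, multiplication of polynomials is the transpose of $\Delta$. Hence the polynomials which are integral on $U^+_{\mathbf Z}$ form a subring.

The weight $\alpha$ part of $U^+_{\mathbf Z}$ is a finitely generated group, and $\mathbf Ze_\alpha$ is a direct summand of it by 1.3(a). So there is an integral form which is $1$ on $e_\alpha$ and vanishes on all other weights. As a polynomial, it is $t_\alpha$ plus a polynomial in the $t_\beta$ with $\beta>0$ of smaller height. By induction on the height, our subring contains every $t_\alpha$. The lemma follows.

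**Lemma 1.5.** *Let $M$ be a module. The image $\mathcal E_M$ of $U_{\mathbf Z}$ in $\operatorname{End}(M)$ is the $\mathbf Z$-span of the operators $e^-_{\mathbf a}1_\lambda e^+_{\mathbf c}$. Only finitely many of these are nonzero.*

An element $p\in P$ acts as $\sum_\lambda p(\lambda)1_\lambda$. Conversely, let $y_1,\dots,y_r$ be a basis of $Y$ and let $N$ be large. The function
$$\mu\mapsto\prod_j\binom{N+\langle y_j,\mu-\lambda\rangle}{N}\binom{N-\langle y_j,\mu-\lambda\rangle}{N}$$
belongs to $P$. It is $1$ at $\lambda$ and $0$ at every other weight of $M$, so it acts as $1_\lambda$. The first assertion now results from 1.2(a) and 1.4. The second holds because $M$ has finitely many weights.

## 2. The Hopf algebra $O$

**2.1.** In this section $O$ is imbedded in the ring $R$ and shown to be finitely generated.

Let $O_{\mathbf Q}$ be the space of matrix coefficients $f:u\mapsto\xi'(u\xi)$ on $U$, where $M$ is a module, $\xi\in M$ and $\xi'\in M^*$. It is a commutative Hopf algebra, with operations transposed from those of $U$. Put
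$$O=\{f\in O_{\mathbf Q}\;;\;f(U_{\mathbf Z})\subset\mathbf Z\}.$$
This is the ring called $\mathbf O'_{\mathbf Z}$ in [L2]. Since $\mathcal E_M$ is a finitely generated group, $O_{\mathbf Q}=\mathbf Q\otimes O$.

For $f$ as above and $\phi\in\mathcal E_M$ we write $f(\phi)=\xi'(\phi\xi)$. The number $f(e^-_{\mathbf a}1_\lambda e^+_{\mathbf c})$ depends only on $f,\mathbf a,\lambda,\mathbf c$: to compare two modules, apply 1.5 to their direct sum.

By 1.2, $O$ is a subring of $O_{\mathbf Q}$ stable under the antipode. Let $(\phi_j)$ be a $\mathbf Z$-basis of $\mathcal E_M$. The coordinate functions $f_j$ for this basis are sums of matrix coefficients of $M$ and lie in $O$. Hence for a coefficient $f\in O$ of $M$,
$$\Delta f=\sum_{j,l}f(\phi_j\phi_l)\,f_j\otimes f_l\in O\otimes O.$$
So $O$ is a Hopf algebra over $\mathbf Z$. For a commutative ring $A$ put $O_A=A\otimes O$, and let $G_A$ be the group of ring homomorphisms $O\to A$.

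**2.2.** Let $T_A=\operatorname{Hom}(X,A^\times)$. For $\alpha\in\Phi$, $a\in A$, $\tau\in T_A$ we define additive maps $O\to A$ by
$$x_\alpha(a):f\mapsto\sum_mf(e_\alpha^{(m)})a^m,\qquad\tau:f\mapsto\sum_\lambda f(1_\lambda)\tau(\lambda).$$
They have the following properties.

(a) *These formulas define group homomorphisms $x_\alpha:A\to G_A$ and $T_A\to G_A$.*

(b) $\tau x_\alpha(a)\tau^{-1}=x_\alpha(\tau(\alpha)a)$.

(c) *For $\alpha>0$, the element $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ satisfies $n_\alpha\tau n_\alpha^{-1}=\tau\circ s_\alpha$.*

Each assertion involves at most two elements of $A$ and two of $T_A$, and is preserved by ring homomorphisms. So it suffices to treat the universal case $A=\mathbf Z[X\oplus X][a,a']$. This ring is torsion free, so we may assume that $A$ is a $\mathbf Q$-algebra.

An additive map $g:O\to A$ then extends to $O_{\mathbf Q}$. It defines an operator $g_M$ on each $A\otimes M$, whose matrix entries are the values of $g$ on the matrix coefficients of $M$. These operators determine $g$. We have $g\in G_A$ exactly when $g_{M\otimes M'}=g_M\otimes g_{M'}$ for all $M,M'$ and $g$ acts as $1$ on the trivial module. The product in $G_A$ is composition of operators.

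Now $x_\alpha(a)$ acts as $\exp(ae_\alpha)$, and $\tau$ acts on $A\otimes M_\lambda$ as the scalar $\tau(\lambda)$. This gives (a) and (b), and (c) follows from 1.1(b).

**2.3.** Let $\mathbf Z[X]$ be the group ring of $X$, with basis $z^\lambda$, and let
$$R=\mathbf Z[X][t_\alpha;\ \alpha\in\Phi],\qquad R_A=A\otimes R.$$
The *monomials* $t_-^{\mathbf a}z^\lambda t_+^{\mathbf c}$ form a $\mathbf Z$-basis of $R$. Let $\zeta\in T_R$ be $\lambda\mapsto z^\lambda$, and consider the point
$$\iota=\prod_{\alpha>0}x_{-\alpha}(t_{-\alpha})\cdot\zeta\cdot\prod_{\alpha>0}x_\alpha(t_\alpha)\in G_R.$$
It is a ring homomorphism $O\to R$, and it induces $\iota_A:O_A\to R_A$. Multiplying out the operators of 2.2, we find for $f\in O_{\mathbf Q}$
$$\iota_{\mathbf Q}(f)=\sum_{\mathbf a,\lambda,\mathbf c}f(e^-_{\mathbf a}1_\lambda e^+_{\mathbf c})\;t_-^{\mathbf a}z^\lambda t_+^{\mathbf c}.\tag{a}$$

**Lemma 2.4.** *The map $\iota_A$ is injective for every $A$. If $O_{\mathbf Q}$ is identified with its image in $R_{\mathbf Q}$, then $O=O_{\mathbf Q}\cap R$.*

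By 1.5, the coefficients in 2.3(a) generate the group $f(U_{\mathbf Z})$. Hence $\iota_{\mathbf Q}$ is injective and $O=O_{\mathbf Q}\cap R$. So $R/O$ is torsion free, that is, flat over $\mathbf Z$. Therefore $0\to O\to R\to R/O\to0$ stays exact after tensoring with $A$, as required.

From now on we regard $O$ as a subring of $R$. Let $\delta$ be the sum of the positive roots, so that $\langle h_\alpha,\delta\rangle>0$ for all $\alpha>0$. Put $d=z^\delta$.

**Lemma 2.5.** *We have $d\in O$ and $R=O[d^{-1}]$.*

Let $\lambda,\eta$ be as in 1.1(a), and let $\eta^*$ be the linear form which is $1$ on $\eta$ and $0$ on the other weight spaces. By 2.3(a), the matrix coefficient $u\mapsto\eta^*(u\eta)$ equals $z^\lambda$. Thus $z^\lambda\in O$ for dominant $\lambda$; in particular $d\in O$. For any $\lambda$, the weight $\lambda+m\delta$ is dominant when $m$ is large. So $O_{\mathbf Q}[d^{-1}]$ contains every $z^\lambda$.

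Now take $\eta$ of weight $\delta$, and let $\alpha>0$. We have $\eta^*(e_\alpha e_{-\alpha}\eta)=\langle h_\alpha,\delta\rangle$. By 2.3(a) and a comparison of weights, the matrix coefficients $u\mapsto\eta^*(ue_{-\alpha}\eta)$ and $u\mapsto\eta^*(e_\alpha u\eta)$ are
$$d\,(\langle h_\alpha,\delta\rangle t_\alpha+p_+)\qquad\text{and}\qquad d\,(\langle h_\alpha,\delta\rangle t_{-\alpha}+p_-).$$
Here $p_\pm$ is a polynomial in the $t_{\pm\beta}$ with $\beta>0$ of smaller height than $\alpha$. By induction on the height, $O_{\mathbf Q}[d^{-1}]$ contains every $t_{\pm\alpha}$, so it equals $R_{\mathbf Q}$.

Finally, if $p\in R$ and $m$ is large, then $d^mp\in O_{\mathbf Q}\cap R=O$. This gives the lemma.

**Proposition 2.6.** *The ring $O$ is finitely generated.*

An element of $O\otimes R$ is uniquely a finite sum $\sum f_\mu\otimes\mu$ over monomials $\mu$. We call the $f_\mu\in O$ its *coefficients*.

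Let $\sigma$ be right translation by the point $\iota\in G_R$. This is the $R$-algebra automorphism of $O\otimes R$ given by $\sigma(f\otimes1)=(1\otimes\iota)\Delta f$. Its inverse is translation by the inverse of $\iota$ in $G_R$. Put $D=\sigma(d\otimes1)$. We claim:

(a) *the coefficients of $D$ generate the unit ideal of $O$.*

Otherwise they are all killed by a homomorphism $g:O\to K$ to a field. Let $d'=(g\otimes1)\Delta d\in O_K$. Then $\iota_K(d')=(g\otimes1)D=0$, so $d'=0$ by 2.4. But $d'$ is the image of $d$ under an automorphism of $O_K$, namely left translation by $g\in G_K$. Moreover $d\ne0$ in $O_K$, since $\iota_K(d)=z^\delta$. This contradiction establishes (a).

Since $R$ is finitely generated, 2.5 provides a finitely generated subring $C\subset O$ with $d\in C$ and $R=C[d^{-1}]$. Choose a finitely generated subring $B\subset O$ so large that

(b) *$\sigma(C\otimes R)\subset B\otimes R$, and the coefficients of $D$ generate the unit ideal of $B$.*

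This is possible: the first condition need only be imposed on generators of $C$, and by (a) the second requires only finitely many more elements. We shall see that $B=O$.

Let $f\in O$. For large $m$ we have $(d^m\otimes1)\,\sigma^{-1}(f\otimes1)\in C\otimes R$. Applying $\sigma$ gives
$$D^m(f\otimes1)\in B\otimes R.$$
Thus $bf\in B$ for every coefficient $b$ of $D^m$. For a maximal ideal $\mathfrak m$ of $B$, the image of $D$ in the domain $(B/\mathfrak m)\otimes R$ is nonzero by (b); hence so is the image of $D^m$. So the coefficients of $D^m$ generate the unit ideal of $B$, and $f\in B$. This completes the proof.

## 3. The group $G_k$

**3.1.** Throughout this section $k$ is an algebraically closed field of any characteristic. We use the following standard facts on linear algebraic groups over $k$. Neither depends on the existence theorem.

(a) *A surjective homomorphism of connected groups maps a maximal torus onto a maximal torus* [B2, 11.14].

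(b) *Let $H$ be connected and reductive, with maximal torus $S$. Let $\Psi$ be its set of roots, that is, of nonzero weights of $S$ on $\operatorname{Lie}H$. Then $\dim H=\dim S+|\Psi|$. The reflections of $\mathbf Q\otimes X^*(S)$ induced by elements of the normalizer of $S$ are the maps $\lambda\mapsto\lambda-\langle\beta^\vee,\lambda\rangle\beta$, where $\beta\in\Psi$ has coroot $\beta^\vee$. There is one for each pair $\pm\beta$.*

For (b) see [B2, 13.18, 14.8] or [Sp, 7.4.3, 8.1.3], together with the fact that every reflection in a Weyl group belongs to a root [Bou, V, §3.2].

**3.2.** By 2.4 and 2.6, the Hopf algebra $O_k$ is a finitely generated domain. So $G=G_k$ is a connected linear algebraic group with coordinate ring $O_k$. Let $T=T_k$, a torus with character group $X$ and cocharacter group $Y$. The map
$$j:k^n\times T\times k^n\to G,\qquad((a_{-\alpha}),\tau,(a_\alpha))\mapsto\prod_{\alpha>0}x_{-\alpha}(a_{-\alpha})\cdot\tau\cdot\prod_{\alpha>0}x_\alpha(a_\alpha),$$
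is the morphism with comorphism $\iota_k$. By 2.5 we have $R_k=O_k[d^{-1}]$, so

(a) *$j$ is an isomorphism of varieties onto the open set $\Omega=\{d\ne0\}$ of $G$.*

In particular $\dim G=r+2n$, and the homomorphism $T\to G$ identifies $T$ with a closed subgroup.

By 2.2(b), conjugation by $\tau\in T$ preserves $\Omega$. It fixes the middle coordinate and multiplies each $a_\alpha$ $(\alpha\in\Phi)$ by $\tau(\alpha)$. Taking the tangent space at $1=j(0,1,0)$, we obtain:

(b) *the weights of $T$ on $\operatorname{Lie}G$ are $0$, with multiplicity $r$, and the elements of $\Phi$, each with multiplicity $1$.*

The Lie algebra of a torus containing $T$ lies in the zero weight space. Hence $T$ is a maximal torus.

**Theorem 3.3.** *The connected algebraic group $G_k$, whose coordinate ring is $O_k$, is reductive. Its root datum with respect to $T$ is that of 1.1.*

Let $N$ be the unipotent radical of $G$, and let $\bar T$ be the image of $T$ in the reductive group $\bar G=G/N$. By 3.1(a), $\bar T$ is a maximal torus. Since $T\cap N=\{1\}$, the map $T\to\bar T$ is bijective, and it identifies $\mathbf Q\otimes X^*(\bar T)$ with $\mathbf Q\otimes X$.

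By 2.2(c), the images of the $n_\alpha$ normalize $\bar T$ and induce the $n$ distinct reflections $s_\alpha$, $\alpha>0$. By 3.1(b), $\bar G$ therefore has at least $2n$ roots, and
$$\dim\bar G\ge r+2n=\dim G.$$
As $N$ is connected, it is trivial. Thus $G$ is reductive.

By 3.2(b), the set of roots of $G$ is $\Phi$. By 3.1(b), $s_\alpha$ is the reflection attached to a pair of roots of $G$. This pair lies in the $(-1)$-eigenspace of $s_\alpha$, so it is $\pm\alpha$. Hence $\langle\alpha^\vee,\lambda\rangle=\langle h_\alpha,\lambda\rangle$ for all $\lambda\in X$, that is, $\alpha^\vee=h_\alpha$. This proves the theorem, and with it (I).

## 4. The scheme $\operatorname{Spec}O$ and the canonical basis

**4.1.** This section contains three complements to (I).

For each $w\in W$ choose a product $\dot w\in G_{\mathbf Z}$ of elements $n_\alpha$ such that the corresponding product of the $s_\alpha$ is $w$. The product $\iota_w=\dot w\iota\in G_R$ is a ring homomorphism $O\to R$. By 2.5 it defines an open immersion $\operatorname{Spec}R\to\operatorname{Spec}O$. We claim:

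(a) *these open subschemes cover $\operatorname{Spec}O$.*

Every prime ideal of $O$ is the kernel of an element of $G_k$ for some algebraically closed field $k$. So it suffices to show that $G_k=\bigcup_w\dot w\Omega$.

By 2.2(a),(b) and 3.2(a), the $x_\alpha(k)$ are the root subgroups of the reductive group $G_k$. Hence $\Omega=B^-B^+$, where $B^\pm$ is the Borel subgroup containing $T$ with roots $\pm\Phi^+$. By the Bruhat decomposition, $G_k$ is the union of the sets $B^+\dot wB^+$, and $B^+\dot wB^+\subset\dot wB^-B^+$; see [Sp, 8.1–8.3]. This gives (a).

Consequently $\operatorname{Spec}O$ is smooth over $\mathbf Z$. By 3.3 it is a reductive group scheme with the given root datum.

**Proposition 4.2.** *For every commutative ring $A$, the map $\iota_A$ identifies $O_A$ with a finitely generated subalgebra of $R_A$ which is a direct summand as an $A$-module. If $A$ is a domain, so is $O_A$.*

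In view of 2.4 and 2.6, it suffices to show that the abelian group $R/O$ is free. It is the increasing union of the groups $d^{-m}O/O$, whose successive quotients are isomorphic to $O/dO$. So it suffices to show that $O/dO$ is free.

By 4.1(a), the map
$$O/dO\to L=\bigoplus_{w\in W}R/\iota_w(d)R$$
is injective. With $\eta$ of weight $\delta$ as in 2.5, we have
$$\iota_w(d)=z^\delta p_w,\qquad p_w=\sum_{\mathbf a}\eta^*(\dot we^-_{\mathbf a}\eta)\,t_-^{\mathbf a}.$$
Only those $\mathbf a$ with $\sum a_\alpha\alpha=\delta-w^{-1}\delta$ contribute. So $p_w$ is homogeneous when $t_{\pm\alpha}$ is given degree equal to the height of $\alpha>0$.

It follows that $R/\iota_w(d)R=\mathbf Z[X]\otimes\big(\mathbf Z[t_\alpha;\alpha\in\Phi]/(p_w)\big)$ is a direct sum of finitely generated groups. Hence the quotient of $L$ by its torsion subgroup is free. The group $O/dO\cong d^{-1}O/O\subset R/O$ is torsion free, so it imbeds in that quotient. A subgroup of a free abelian group is free, and the proposition follows.

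**4.3.** Let $\dot U_{\mathbf Z}$ be the modified enveloping algebra of [L1] at $v=1$, and let $\dot{\mathbf B}$ be its canonical basis. Let $\tilde O$ be the $\mathbf Z$-span of the coordinate forms $b^*$, $b\in\dot{\mathbf B}$, with the Hopf structure transposed from $\dot U_{\mathbf Z}$. Theorems 3.15 and 4.11 of [L2] are stated for $A\otimes\tilde O$. They follow from 4.2 and 3.3 once we know that

(a) *$\tilde O\cong O$ as Hopf algebras.*

The following argument is a shortened form of [L2, 1.10, §5]. Since (a) is a statement about $\dot{\mathbf B}$, it needs the defining properties of that basis, which we now recall from [L1, 23.2, 25.2.1, 31.2.7 and its proof].

The ring $\dot U_{\mathbf Z}$ is spanned by elements $u^-1_\lambda u^+$ with $u^\pm\in U^\pm_{\mathbf Z}$. These act on modules as the notation indicates, and the action on a tensor product is given by the comultiplication. Call a vector *standard* if it is the tensor product of a lowest and a highest weight vector of two simple modules. Then:

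(i) for a standard vector $\xi$, the family $(b\xi)$, indexed by the $b\in\dot{\mathbf B}$ with $b\xi\ne0$, is linearly independent;

(ii) each $b\in\dot{\mathbf B}$ is nonzero on some standard vector;

(iii) every weight vector of a module is the image of a standard vector under a homomorphism of modules.

By (i) and (ii), each $b^*$ is a matrix coefficient of $\dot U_{\mathbf Z}$. By (i) and (iii), each matrix coefficient vanishes on all but finitely many $b$. So $\tilde O$ is the set of integer valued matrix coefficients of $\dot U_{\mathbf Z}$.

By 1.4 and 1.5, the rings $\dot U_{\mathbf Z}$ and $U_{\mathbf Z}$ have the same image in $\operatorname{End}(M)$ for every module $M$. Thus a function $u\mapsto\xi'(u\xi)$ is zero, or integer valued, on one of these rings exactly when it is so on the other. This gives an additive bijection $\tilde O\to O$. On both sides the product comes from tensor products of modules and the coproduct from multiplication of matrices, so (a) follows.
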